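\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\pon}{p_{\mathrm{on}}}

\title{\scshape A Friedgut--Kalai theorem for semi-random processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

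\begin{document}
\maketitle

\begin{abstract}
In a semi-random process, a player called Builder is offered a random set of edges at every round and keeps one of them. The offers are random stars in the original process and uniform spanning trees in the process of Burova and Lichev. We ask whether the sharp threshold theorem of Friedgut and Kalai survives the presence of an optimising player.

It does when the offers arrive in any bounded, or slowly growing, number of batches. In particular, every monotone graph property that needs $\Omega(n)$ rounds then has a sharp threshold in both processes. We deduce this from a junta theorem that holds for a wide class of offer distributions, and we prove an analogue for online strategies of bounded adaptivity. In the fully online game the theorem fails: for the original process, we construct an increasing property with an edge-transitive symmetry group and a coarse threshold of linear order.
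\end{abstract}

\section{Introduction}

The semi-random graph process, proposed by Michaeli and first analysed in~\cite{BHKPSS}, is a game for one player, Builder, who starts from the empty graph on $n$ vertices. Each round offers the star centred at a uniformly random vertex, and Builder keeps one of its edges. Burova and Lichev~\cite{BL} replaced the star by a uniform spanning tree of $K_n$. We call these models the \emph{star process} and the \emph{tree process}. Both fit the following framework, also introduced in~\cite{BL}.

\begin{definition}[The general semi-random process]\label{def general}
Let $\mu$ be a probability distribution on the subsets of a finite set $S$. Builder receives independent \emph{offers} $X_1,X_2,\ldots$ with distribution $\mu$ and marks at most one element of each. Given an increasing family $\cP\subseteq 2^S$, Builder \emph{wins} once the set of marked elements belongs to $\cP$.
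\end{definition}

Most work on these processes concerns one property at a time, and the central examples take a linear number of rounds. In the tree process, perfect matchings and Hamiltonian cycles can be built with only $o(n)$ wasted rounds~\cite{BL}. For bounds on the corresponding constants in the star process, see~\cite{FGMPS,GMP}. In both processes, every graph of maximum degree $\Delta$ can be built in $(1+o_\Delta(1))\Delta n/2$ rounds~\cite{ACEKSS}, which improves on~\cite{BGHK}.

For ordinary random graphs, there is also a general theory. Friedgut and Kalai~\cite{FK} proved that, at constant density, every increasing family with a transitive symmetry group has a sharp threshold. Friedgut~\cite{Fri98} showed that, without symmetry, a coarse threshold at such densities is caused by boundedly many coordinates. Friedgut and Bourgain~\cite{Fri99} treated the sparse case.

As MacRury and Surya~\cite{MS} point out, it is unclear how to extend these techniques to an optimising player, whose graph does not follow a product measure. They proved instead that a threshold $T$ is sharp if any one edge of a winning graph can be reliably replaced within $o(\sqrt T)$ rounds. This led to sharp thresholds for perfect matchings and Hamiltonian cycles in the star process, answering questions from~\cite{BGHK}. They also showed that containing a fixed graph with a cycle has a coarse threshold, which is of sublinear order. In this paper, we study sharp thresholds for arbitrary increasing properties, with no replacement procedure assumed.

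\paragraph{Notations.} The set $S$, the distribution $\mu$ and the family $\cP$ depend on a parameter $n$, and $|S|\to\infty$ as $n\to\infty$. Logarithms are natural and $x_+=\max\{x,0\}$. We write $\Omega$ for the support of $\mu$ and set $Z_m=(X_1,\ldots,X_m)$. The concatenation of two sequences $Z$ and $Y$ is denoted by $ZY$. We call $\cP$ \emph{transitive} if the permutations of $S$ that preserve both $\mu$ and $\cP$ act transitively on $S$. Every graph property is transitive in the star and tree processes.

\paragraph{Formal description of the process.} In the \emph{online game}, Builder must choose from $X_t$ before seeing $X_{t+1}$. We denote by $\pon(T)$ the largest probability of winning within $T$ rounds.

In the \emph{$s$-batch game of length $T$}, the offers arrive in $s$ batches of $\lfloor T/s\rfloor$ offers each. Builder sees a whole batch and chooses from its offers before seeing the next one. We denote by $p_s(T;J)$ the largest probability of winning when the set $J$ is marked from the start, and we set $p_s(T)=p_s(T;\emptyset)$. The case $s=1$ is the offline game, studied for stars in~\cite{BHKPSS}, and the case $s=T$ is the online game.

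\subsection{Our results}

We need one assumption on the offers, which plays the role of constant density.

\begin{definition}\label{def dispersed}
The process is \emph{dispersed at time $T_0=T_0(n)$} if for every $L$ there is $K$ such that, for all large $n$, every set $A\subseteq S$ of size $K$ satisfies $\Prob(X_1\cap A\neq\emptyset)\ge L/T_0$.
\end{definition}

Note that this forces $T_0\to\infty$. By Lemma~\ref{lem graphs}, the star and tree processes are dispersed at time $cn$ for every $c>0$. Our main theorem gives analogues of the results of Friedgut~\cite{Fri98} and of Friedgut and Kalai~\cite{FK}.

\begin{theorem}\label{thm batch}
Suppose that the process is dispersed at time $T_0$, and fix $s\ge1$ and $\eta\in(0,1)$. There is a constant $k$ such that the following holds for all large $n$, every $T\ge T_0$ and every increasing family $\cP$ with $p_s(T)\ge\eta$.
\begin{enumerate}[(i)]
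\item\label{pt junta} There is a set $J$ of at most $k$ elements such that $p_s((1+\eta)T;J)\ge 1-\eta$.
\item\label{pt FK} If $\cP$ is transitive, then $p_s((1+\eta)T)\ge1-\eta$.
\end{enumerate}
\end{theorem}

A \emph{symmetric graph process} is one in which $S=E(K_n)$, the distribution $\mu$ is invariant under permutations of the vertices, and the largest possible offer has $o(n^2)$ edges. We then denote by $q$ the probability that a given edge belongs to $X_1$. The star and tree processes have $q=2/n$.

\begin{corollary}\label{cor graphs}
Consider a symmetric graph process and an increasing graph property, and fix $s\ge1$. Let $T_s$ be the least integer $T$ with $p_s(T)\ge1/2$. If $T_s=\Omega(1/q)$, then for every fixed $\eps\in(0,1/2)$,
\[p_s((1-\eps)T_s)\to0\qquad\text{and}\qquad p_s((1+\eps)T_s)\to1.\]
\end{corollary}

Some lower bound on $T_s$ is necessary: when every offer is a single edge, containing a triangle has a coarse threshold. Since Theorem~\ref{thm batch} is uniform in $T$ and $\cP$, part~\eqref{pt FK} remains true when $s\to\infty$ and $\eta\to0$ sufficiently slowly. Builder then looks only $o(T)$ rounds ahead.

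Our next result needs no lookahead, but it restricts the strategy that we start from. A \emph{rule} is a deterministic online strategy such that the set $\varphi(Z)$ it marks on a finite sequence $Z$ of offers does not depend on the order of $Z$. One example is to choose from each offer by a fixed function of that offer. Another, in the star process, is to give every vertex a list of neighbours to be used in turn, as in the non-adaptive strategies of~\cite{BGHK}. An \emph{$s$-phase strategy of length $T$} plays $s$ phases of $\lfloor T/s\rfloor$ rounds. In each phase it runs a rule, which may depend arbitrarily on the earlier phases.

\begin{theorem}\label{thm phases}
Suppose that the process is dispersed at time $T_0$, and fix $s\ge1$ and $\eta\in(0,1)$. For all large $n$, every $T\ge T_0$ and every transitive increasing family $\cP$, if some $s$-phase strategy of length $T$ wins with probability at least $\eta$, then $\pon((1+\eta)T)\ge1-\eta$.
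\end{theorem}

Arbitrary online strategies lie between the two classes above, so one might expect the same conclusion for them. This is false, already in the original process.

\begin{theorem}\label{thm coarse}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all large primes $n$. There is an increasing family $\cP$ of graphs on $\mathbb F_n$, invariant under all maps $x\mapsto\alpha x+\beta$ with $\alpha\ne0$, for which the star process satisfies
\[\pon(\eps n)\ge c\qquad\text{and}\qquad \pon(n/20)\le\eps.\]
\end{theorem}

The affine group is transitive on edges, so this family satisfies the symmetry hypothesis of Friedgut and Kalai. Repeating the first strategy shows that its threshold is of order $n$. By Theorem~\ref{thm batch}, a Builder who looks $o(n)$ rounds ahead wins with probability $1-o(1)$ within $(\eps+o(1))n$ rounds.

The family in Theorem~\ref{thm coarse} is not claimed to be invariant under all permutations of the vertices, and we do not settle the following case.

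\begin{question}
In the online star and tree processes, does every increasing graph property that needs $\Omega(n)$ rounds have a sharp threshold?
\end{question}

\paragraph{Plan of the paper.} Section~\ref{sec prelims} develops the tools, of which Lemma~\ref{lem tight} is the key one. Section~\ref{sec proofs} contains the proofs of the results above.

\section{Preliminaries}\label{sec prelims}

\subsection{Probabilistic preliminaries}

The constants in this subsection do not depend on $\mu$.

\subsubsection{Global functions}

Every function $f:\Omega^m\to\mathbb R$ has an orthogonal (Efron--Stein) decomposition $f=\sum_{U\subseteq[m]}f_U$. Here $f_U$ depends only on $X_U=(X_i)_{i\in U}$ and has mean zero in each of these variables. We set $f^{\le d}=\sum_{|U|\le d}f_U$.

We use two standard inequalities, in which $r_1,\ldots,r_m$ are independent uniform signs. Bourgain's randomisation inequality~\cite[Section~10.4]{OD} states that $\|f\|_4\le\|\sum_U2^{|U|}f_U\prod_{i\in U}r_i\|_4$. Bonami's lemma~\cite[Section~9.1]{OD} states that $\E P^4\le 9^d(\E P^2)^2$ for every polynomial $P$ of degree at most $d$ in the signs. Together they give
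\begin{equation}\label{eq square}
\|f^{\le d}\|_4^4\le144^d\,\E\Big(\sum_{|U|\le d}f_U^2\Big)^2.
\end{equation}

The next lemma is a form of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer~\cite{KLLM}. We prove the version that we need.

\begin{lemma}\label{lem global}
If $f:\Omega^m\to\{0,1\}$ satisfies $\E[f\mid X_U]\le\delta$ everywhere for all $|U|\le d$, then $\|f^{\le d}\|_2^2\le11^d\delta^{1/3}\,\E f$.
\end{lemma}
\begin{proof}
For $|W|\le d$, let $I_W$ be the sum of $\E[f_U^2\mid X_W]$ over all $U\supseteq W$ with $|U|\le d$. The functions $f_U$ and $f_{U'}$ are independent given $X_{U\cap U'}$, so the expectation in~\eqref{eq square} is at most $\sum_W\E I_W^2$.

Given $X_W$, the functions $(f_U)_{U\supseteq W}$ are orthogonal. Their sum is $\sum_{V\subseteq W}(-1)^{|V|}\E_Vf$, where $\E_V$ averages over the variables in $V$. The Cauchy--Schwarz inequality and the bound $(\E_Vf)^2\le\E_Vf$ yield
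\[I_W\le2^{|W|}\sum_{V\subseteq W}\E[f\mid X_{W\setminus V}]\le4^d\delta.\]
Since $\sum_W\E I_W\le2^d\|f^{\le d}\|_2^2$, we get $\|f^{\le d}\|_4^4\le1152^d\delta\|f^{\le d}\|_2^2$. By H\"older's inequality,
\[\|f^{\le d}\|_2^8=\big(\E[ff^{\le d}]\big)^4\le(\E f)^3\,1152^d\delta\,\|f^{\le d}\|_2^2,\]
and the lemma follows because $1152<11^3$.
\end{proof}

We apply this to a bounded set $E(Z)$ attached to each sequence of offers. Suppose that a few additional offers, however chosen, can bring in only boundedly many possible elements. Then the elements that survive a small extension of the sequence are essentially known in advance.

\begin{lemma}\label{lem tight}
For all $h_0\ge1$ and $\eps,\eta\in(0,1)$ there is $d$ such that, for every $h$, there is $k$ with the following property. Let every finite sequence $Z$ over $\Omega$ be assigned a set $E(Z)\subseteq S$ that does not depend on the order of $Z$. Let $H_d(Z)$ be the union of $E(ZY)$ over all sequences $Y$ of length at most $d$. Suppose that $|E(Z)|\le h_0$ and $|H_d(Z)|\le h$ for all $Z$. Then, for all $m\ge k$ and $m'\ge(1+\eps)m$, there is a set $J$ with $|J|\le k$ and
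\[\Prob\big(E(Z_m)\cap E(Z_{m'})\not\subseteq J\big)\le\eta.\]
\end{lemma}
\begin{proof}
Set $\theta=(\eta/h_0)^2$. Choose $d$ with $(1+\eps)^{-d}\le\theta/2$, and then $\delta>0$ with $11^d\delta^{1/3}\le\theta/2$. Assume that $m\ge d$, and let
\[J=\Big\{g\in S:\ \sum_{j=0}^d\Prob\big(g\in H_d(Z_{m-j})\big)>\delta\Big\}.\]
Then $|J|\le(d+1)h/\delta$.

Fix $g\notin J$, and let $f$ and $f'$ be the indicators of $g\in E(Z_m)$ and $g\in E(Z_{m'})$. If $|U|\le d$ and $f=1$, then $g\in H_d(X_{[m]\setminus U})$. Hence $\E[f\mid X_U]\le\delta$ everywhere, and Lemma~\ref{lem global} applies to $f$.

Let $\bar f$ be the average of $f$ over all subsequences of $Z_{m'}$ of length $m$. Since $f$ is symmetric, we may write $f_U=\psi_{|U|}(X_U)$ with symmetric functions $\psi_j$. Then
\[\bar f=\sum_{U\subseteq[m'],\,|U|\le m}\lambda_{|U|}\psi_{|U|}(X_U),\qquad\text{where }\lambda_j=\binom mj\Big/\binom{m'}j\le(1+\eps)^{-j}.\]
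Consequently,
\[\|\bar f\|_2^2=\sum_{U\subseteq[m]}\lambda_{|U|}\|f_U\|_2^2\le\|f^{\le d}\|_2^2+(1+\eps)^{-d}\E f\le\theta\,\E f.\]
As $f'$ is symmetric as well,
\[\E[ff']=\E[\bar ff']\le(\theta\,\E f\,\E f')^{1/2}\le\tfrac12\theta^{1/2}(\E f+\E f').\]
The sum of the right hand side over $g\notin J$ is at most $\theta^{1/2}h_0=\eta$.
\end{proof}

\subsubsection{Simulating a conditioned sequence}

A few spare offers allow us to simulate any event of constant probability, provided that we may invent boundedly many offers. Granting such free moves and paying for them afterwards is an idea of MacRury and Surya~\cite{MS}.

\begin{lemma}\label{lem borrow}
For all $\eps,\eta\in(0,1)$ there is $k\ge1$ with the following property. Let $m\ge k$ and let $\cA\subseteq\Omega^m$ satisfy $\Prob(Z_m\in\cA)\ge\eta$. Then, with probability at least $1-\eta$, some member of $\cA$ becomes a subsequence of $Z_{\lfloor(1+\eps)m\rfloor}$ after at most $k$ of its terms are deleted.
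\end{lemma}
\begin{proof}
Set $a=1+\eps/2$ and let $Q$ be the law of $Z_m$ conditioned on $\cA$. We generate $(Y_1,\ldots,Y_m)\sim Q$ term by term. Given $Y_1,\ldots,Y_{t-1}$, let $\rho_t$ be the density, with respect to $\mu$, of the conditional law of $Y_t$ under $Q$. Set $u_t=\int(\rho_t-a)_+\,d\mu$.

Read the next offer $x$ and accept it as $Y_t$ with probability $\min\{\rho_t(x),a\}/a$. If it is not accepted, then with probability $u_t/(a-1+u_t)$ \emph{invent} $Y_t$ by sampling it from the density $(\rho_t-a)_+/u_t$. Otherwise, try again with the next offer. One attempt leads to acceptance with probability $(1-u_t)/a$ and to invention with probability $u_t/a$. Thus every attempt succeeds with conditional probability $1/a$, the term $Y_t$ has density $\rho_t$, and it is invented with probability $u_t$.

For large $m$, the law of large numbers shows that $\lfloor(1+\eps)m\rfloor$ attempts suffice with probability at least $1-\eta/2$. By convexity, $x\log x-x+1\ge(x-a)_+\log a$ for all $x\ge0$. The chain rule for relative entropy therefore gives
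\[\log a\cdot\sum_{t=1}^m\E u_t\le\sum_{t=1}^m\E\int\rho_t\log\rho_t\,d\mu=\log\frac1{\Prob(Z_m\in\cA)}\le\log\frac1\eta.\]
By Markov's inequality, for large $k$ the probability of inventing more than $k$ terms is at most $\eta/2$.
\end{proof}

\subsection{Dispersed processes}

\begin{lemma}\label{lem graphs}
A symmetric graph process is dispersed at every time $T_0=\Omega(1/q)$.
\end{lemma}
\begin{proof}
Fix $r$. Any $2r^2$ edges include $r$ edges $e_1,\ldots,e_r$ forming a matching or a star. We show that, for large $n$ and given $e_1\in X_1$, none of $e_2,\ldots,e_r$ is offered with probability at least $1/3$. By symmetry, $X_1$ then meets $\{e_1,\ldots,e_r\}$ with probability at least $rq/3$, which proves the lemma.

Condition also on the isomorphism type $F$ of $X_1$. For a matching, each other $e_i$ is offered with probability at most $e(F)/\binom{n-2}2=o(1)$.

For a star, set $b=1/(10r)$. At most $2e(F)/(bn)$ vertices of $F$ have degree above $bn$, and they span at most $2e(F)^2/(bn)^2=o(e(F))$ edges. The edge $e_1$ corresponds to a uniformly random oriented edge of $F$. So, with probability at least $1/2-o(1)$, the centre of the star has degree at most $bn$ in $X_1$. In that case, some other $e_i$ is offered with probability at most $rbn/(n-2)\le1/9$.
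\end{proof}

In the next lemma, and in Sections~\ref{sec batch} and~\ref{sec phases}, the process is dispersed at time $T_0$.

\begin{lemma}\label{lem petals}
For all $D\ge0$ and $\lambda,\eta>0$ there is $K$ such that the following holds for large $n$. Given $K$ pairwise disjoint sets of size at most $D$, some online strategy marks all elements of one of them within $\lambda T_0$ rounds with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
We use induction on $D$. There is nothing to prove if one of the sets is empty, which covers $D=0$. Let $K'$ be the constant for $(D-1,\lambda/2,\eta/2)$, and set $K=K'K''$ with $K''$ large. Select one element from each set and split the selected elements into $K'$ groups of size $K''$.

Devote $\lfloor\lambda T_0/(2K')\rfloor$ rounds to each group, marking an element of the group whenever possible. For any given $L$, if $K''$ is large enough, a group remains unmarked with probability at most $\exp(-L\lambda/(3K'))$. Hence we may ensure that, with probability at least $1-\eta/2$, there are $K'$ sets with a marked element. Apply the induction hypothesis to their unmarked parts.
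\end{proof}

A family of sets is a \emph{sunflower} with \emph{kernel} $M$ if any two members intersect exactly in $M$. The parts outside $M$ are its \emph{petals}. Erd\H os and Rado~\cite{ER} proved that, for all $D$ and $K$, every sufficiently large family of sets of size at most $D$ contains a sunflower with $K$ members. We will replace a sunflower by its kernel because some petal is likely to appear at random. This idea is familiar from the work of Rossman~\cite{Ros}.

\section{Proofs of the main results}\label{sec proofs}

\subsection{Proof of Theorem~\ref{thm batch}}\label{sec batch}

A \emph{transversal} of a sequence $Z$ of offers is a set obtained by taking at most one element from each offer. Given an increasing family $\cW\subseteq2^S$, a set $B$ is a \emph{patch} for $Z$ if $C\cup B\in\cW$ for some transversal $C$ of $Z$. A patch remains a patch when $Z$ is reordered or extended. We also write $\cW/J=\{C:C\cup J\in\cW\}$.

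The idea is to work backwards through the batches. Winning the later batches requires a bounded patch, which depends on the current batch. We show that each element of this patch is either predictable before the current batch, or can be dispensed with after a few more offers.

\begin{lemma}\label{lem step}
Fix $N\ge1$ and $\lambda,\eps,\eta\in(0,1)$. There is $k$ such that, for large $n$, every $m\ge\lambda T_0$ and every increasing family $\cW$, some set $J$ with $|J|\le k$ satisfies
\[\Prob\big(Z_{\lfloor(1+\eps)m\rfloor}\text{ has a patch $B$ with }|B\setminus J|\le N-1\big)\ge\Prob\big(Z_m\text{ has a patch of size at most }N\big)-\eta.\]
\end{lemma}
\begin{proof}
Let $R$ be a sequence of $\lfloor\eps m/3\rfloor$ fresh offers. Call an element $g$ \emph{essential} for a fixed sequence $Z$ if $Z$ has a patch $B\ni g$ with $|B|\le N$ and
\[\Prob\big(B\setminus\{g\}\text{ is a patch for }ZR\big)<1-\eta/2.\]
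Let $E(Z)$ be the set of essential elements, and define $H_d(Z)$ as in Lemma~\ref{lem tight}.

\begin{claim}\label{cl bounded}
For every $d\ge0$ there is a constant $h(d)$, independent of $m$ and $\cW$, such that $|H_d(Z)|\le h(d)$ for large $n$ and all $Z$.
\end{claim}
\begin{proof}
For each $g\in H_d(Z)$, fix a sequence $Y_g$ of at most $d$ offers and a patch $B_g$ witnessing that $g$ is essential for $ZY_g$. Let $C_g$ consist of the elements that the corresponding transversal takes from $Y_g$. We have $g\notin C_g$, since otherwise $B_g\setminus\{g\}$ would be a patch for $ZY_g$. The set $F_g=B_g\cup C_g$ contains $g$, has size at most $D=N+d$, and is a patch for $Z$.

Let $K>D$ satisfy Lemma~\ref{lem petals} for $(D,\eps\lambda/3,\eta/2)$. A given set equals $F_g$ for at most $D$ elements $g$. So, if $|H_d(Z)|$ exceeds a suitable constant, there are $K$ elements whose sets $F_g$ are distinct and form a sunflower. Its kernel $M$ has size at most $D$, so one of these elements $g$ lies outside $M$. Fix this $g$.

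With probability at least $1-\eta/2$, some petal is a transversal of $R$, and then $M$ is a patch for $ZR$. Since $M\subseteq(B_g\setminus\{g\})\cup C_g$, the set $B_g\setminus\{g\}$ is then a patch for $ZY_gR$. This contradicts the choice of $B_g$.
\end{proof}

Set $m'=\lceil(1+\eps/3)m\rceil$. Lemma~\ref{lem tight}, applied with $h_0=h(0)$ and then with $h=h(d)$, gives a bounded set $J$ such that $E(Z_m)\cap E(Z_{m'})\subseteq J$ with probability at least $1-\eta/2$.

Reveal $Z_{m'}$. Suppose that this inclusion holds and that $Z_m$ has a patch $B$ with $|B|\le N$. If $B\subseteq J$, then $B$ is as required. Otherwise, pick $g\in B\setminus J$. The set $B\setminus\{g\}$ is a patch for $Z_{m'}R$ with conditional probability at least $1-\eta/2$, since otherwise $B$ would witness that $g$ is essential for both $Z_{m'}$ and $Z_m$. The lemma follows because $Z_{m'}R$ has length at most $(1+\eps)m$.
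\end{proof}

\begin{lemma}\label{lem one batch}
Fix $N\ge0$ and $\lambda,\eps,\eta\in(0,1)$. There is $k$ such that the following holds for large $n$, every $m\ge\lambda T_0$ and every increasing family $\cW$. If $Z_m$ has a patch of size at most $N$ with probability at least $\eta$, then some fixed set $J$ with $|J|\le k$ is a patch for $Z_{\lfloor(1+\eps)m\rfloor}$ with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Deleting an offer increases the minimum size of a patch by at most one. So, by Lemma~\ref{lem borrow}, there is a constant $N'\ge1$ such that $Z_{\lfloor(1+\eps/3)m\rfloor}$ has a patch of size at most $N'$ with probability at least $1-\eta/2$.

Choose $\eps'>0$ with $(1+\eps')^{N'}\le1+\eps/3$, and set $\eta'=\eta/(2N')$. Apply Lemma~\ref{lem step} with these parameters $N'$ times. After each application, replace the current family $\cU$ by $\cU/J'$, where $J'$ is the set just obtained. This lowers the bound on the size of the patch by one. The union of the $N'$ sets obtained is the required set $J$.
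\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm batch}~\eqref{pt junta}]
Set $m=\lfloor T/s\rfloor\ge T_0/(2s)$ and $m^+=\lfloor(1+\eta)m\rfloor$. Let $V_i(G)$ be the optimal probability of winning when $G$ is marked and $i$ batches of size $m$ remain. Define $V_i^+(G)$ in the same way for batches of size $m^+$. We prove by induction on $i$ that, for every $\xi\in(0,1)$, there is $k_i(\xi)$ such that for large $n$ and all $G$,
\begin{equation}\label{eq induction}
V_i(G)\ge\xi\quad\Longrightarrow\quad V_i^+(G\cup J)\ge1-\xi\ \text{ for some $J$ with }|J|\le k_i(\xi).
\end{equation}
The case $i=s$, $\xi=\eta$, $G=\emptyset$ gives the theorem. For $i=0$, take $J=\emptyset$.

Let $i\ge1$ and suppose that $V_i(G)\ge\xi$. We have $V_i(G)=\E\max_CV_{i-1}(G\cup C)$, where $C$ ranges over the transversals of $Z_m$. So the maximum is at least $\xi/2$ with probability at least $\xi/2$. On this event, the induction hypothesis gives $Z_m$ a patch of size at most $k_{i-1}(\xi/2)$ with respect to the increasing family
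\[\cW=\{C:\ V_{i-1}^+(G\cup C)\ge1-\xi/2\}.\]
By Lemma~\ref{lem one batch}, some bounded set $J$ is a patch for $Z_{m^+}$ with probability at least $1-\xi/2$. Therefore $V_i^+(G\cup J)\ge(1-\xi/2)^2\ge1-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm batch}~\eqref{pt FK}]
Part~\eqref{pt junta} gives a bounded set $J$ with $p_s((1+\eta/2)T;J)\ge1-\eta/2$. The same bound holds for $\gamma J$ whenever $\gamma$ preserves $\mu$ and $\cP$. For a uniformly random such $\gamma$ and any set $U$, transitivity gives $\E|\gamma J\cap U|=|J||U|/|S|$. Thus, for any fixed $K$ and large $n$, we can greedily find $K$ pairwise disjoint sets of the form $\gamma J$.

In the game of length $(1+\eta)T$, the first batch has at least $\lfloor\eta T/(2s)\rfloor$ spare offers. By Lemma~\ref{lem petals}, these suffice to mark one of the sets $\gamma J$ with probability at least $1-\eta/2$. On the remaining offers, follow the strategy for that set.
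\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor graphs}]
By Lemma~\ref{lem graphs}, the process is dispersed at time $T_s/2$. Fix $\eta\in(0,\eps)$. For large $n$, Theorem~\ref{thm batch}~\eqref{pt FK} gives $p_s((1+\eps)T_s)\ge1-\eta$. If we had $p_s((1-\eps)T_s)\ge\eta$, it would also give $p_s((1-\eps^2)T_s)\ge1-\eta>1/2$, contrary to the definition of $T_s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm phases}}\label{sec phases}

Above, Builder needs to see the batch in order to choose between several transversals. A rule removes this need, because $\varphi(Z)$ contains $\varphi(Z')$ for every subsequence $Z'$ of $Z$.

\begin{lemma}\label{lem one phase}
Fix $N\ge0$ and $\lambda,\eps,\eta\in(0,1)$. There is $k$ such that the following holds for large $n$, every $m\ge\lambda T_0$, every rule $\varphi$ and every increasing family $\cW$. Suppose that, with probability at least $\eta$, some set $B$ with $|B|\le N$ satisfies $\varphi(Z_m)\cup B\in\cW$. Then there is a set $J$ with $|J|\le k$ from which an online strategy reaches $\cW$ within $(1+\eps)m$ rounds with probability at least $1-\eta$.
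\end{lemma}
\begin{proof}
For an increasing family $\cU$, call $B$ a \emph{$\cU$-patch} for $Z$ if $\varphi(Z)\cup B\in\cU$. Deleting an offer removes at most one element from $\varphi(Z)$. So, by Lemma~\ref{lem borrow}, there is a constant $N'\ge1$ such that $Z_{m_0}$ has a $\cW$-patch of size at most $N'$ with probability at least $1-\eta/3$, where $m_0=\lfloor(1+\eps/4)m\rfloor$.

Set $\eta'=\eta/(3N')$, $r=\lfloor\eps m/(2N')\rfloor$ and $m_{i+1}=\lceil(1+\eps')m_i\rceil$, where the constant $\eps'$ is so small that $m_{N'}\le(1+\eps/2)m$. Let $\cU^+\supseteq\cU$ be the increasing family of sets from which an online strategy reaches $\cU$ within $r$ rounds with probability at least $1-\eta'$.

Start with $\cU_0=\cW$. Given $\cU_i$, call $g$ essential for $Z$ if $Z$ has a $\cU_i$-patch $B\ni g$ with $|B|\le N'-i$ such that $B\setminus\{g\}$ is not a $\cU_i^+$-patch for $Z$. Claim~\ref{cl bounded} holds for this notion. Indeed, in its proof take $C_g=\varphi(ZY_g)\setminus\varphi(Z)$. Again $g\notin C_g$, and $F_g=B_g\cup C_g$ is a $\cU_i$-patch for $Z$. By Lemma~\ref{lem petals}, the kernel $M$ of a large sunflower of such sets satisfies $\varphi(Z)\cup M\in\cU_i^+$. For a member $F_g$ with $g\notin M$, this makes $B_g\setminus\{g\}$ a $\cU_i^+$-patch for $ZY_g$, a contradiction.

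Lemma~\ref{lem tight} now gives a bounded set $J_i$ which, with probability at least $1-\eta'$, contains all elements essential for both $Z_{m_i}$ and $Z_{m_{i+1}}$. Set $\cU_{i+1}=\cU_i^+/J_i$. On this event, let $B$ be a $\cU_i$-patch for $Z_{m_i}$ of size at most $N'-i$. Either $B\subseteq J_i$, or deleting any one element of $B\setminus J_i$ leaves a $\cU_i^+$-patch for $Z_{m_{i+1}}$. In both cases, $Z_{m_{i+1}}$ has a $\cU_{i+1}$-patch of size at most $N'-i-1$.

Hence $\varphi(Z_{m_{N'}})\in\cU_{N'}$ with probability at least $1-2\eta/3$. Starting from $J=\bigcup_iJ_i$, Builder follows $\varphi$ for $m_{N'}$ rounds. They then pass from $\cU_{i+1}$ to $\cU_i$ for $i=N'-1,\ldots,0$ in turn. Each passage takes $r$ rounds and fails with probability at most $\eta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm phases}]
Set $m=\lfloor T/s\rfloor$ and $m^+=\lfloor(1+\eta/2)m\rfloor$. Let $V_i^+(G)$ now be the optimal probability of winning online from $G$ within $im^+$ rounds. Consider a history of the given strategy with $i$ phases left, marked set $G$ and conditional winning probability at least $\xi$. We claim that the conclusion of~\eqref{eq induction} holds.

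This is clear for $i=0$. For $i\ge1$, let $\varphi$ be the rule used next. With probability at least $\xi/2$, the conditional winning probability after this phase is at least $\xi/2$. By induction, $\varphi(Z_m)$ can then be extended by boundedly many elements to a member of $\{C:V_{i-1}^+(G\cup C)\ge1-\xi/2\}$. The claim follows from Lemma~\ref{lem one phase}.

Taking $i=s$ and $\xi=\eta/2$ gives a bounded set $J$ from which Builder wins online within $(1+\eta/2)T$ rounds with probability at least $1-\eta/2$. As in the proof of Theorem~\ref{thm batch}~\eqref{pt FK}, they can first mark a translate of $J$ within $\eta T/2$ rounds with probability at least $1-\eta/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm coarse}}

We first give the idea. Builder has to pass through a sequence of levels of decreasing size, and the way in which one level is passed determines the edges required at the next. The top level has linear size, so only boundedly many symmetric copies can be attempted. Working on a lower level in advance is of little use, since Builder is unlikely to be led to the edges they prepared. They must therefore finish with a level of bounded size, which takes a random linear time.

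We work in continuous time. Every vertex is \emph{hit} according to an independent Poisson process of rate one, and at each hit Builder may build an edge at that vertex. Set $\tau=\eps/34$. By concentration of the total number of hits, it suffices to prove two statements. First, Builder can win by time $33\tau$ with probability bounded away from zero. Second, no strategy wins by time $1/16$ with probability more than $\eps/2+o(1)$.

\paragraph{The levels.} Let $m_0$ be a constant, large in terms of $\eps$, and set $m_j=2^jm_0$. Let $L$ be maximal with $m_L\le n/100$, and let $\ell$ be maximal with $m_\ell\le\log n$. The levels $0,\ldots,\ell$ are \emph{low} and the levels $\ell+1,\ldots,L$ are \emph{high}. Set $k_0=m_0$ and, for $j\in[L]$,
\[\tau_j=\frac{\tau}{\min\{j,L+1-j\}^2},\qquad k_j=\lceil\tau_jm_j\rceil.\]
Let $\cO_j$ be the family of $k_j$-subsets of $[m_j]$, which we call \emph{outcomes}. We have $k_{j+1}\le8k_j$, and so $|\cO_{j+1}|\le(e(j+1)^2/\tau)^{8k_j}$. Thus, for large $m_0$ and all relevant $j$,
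\begin{equation}\label{eq sizes}
k_j\ge m_j^{0.9}\qquad\text{and}\qquad|\cO_{j+1}|\,m_j^{-k_j/5}\le1/4.
\end{equation}

Each level has a set of \emph{nodes}. Level $L$ has a single node. For $\ell\le j<L$, the nodes of level $j$ are the members of $\cO_{j+1}$. For $j<\ell$, they are the sequences $(x_{\ell+1},\ldots,x_{j+1})$ with $x_i\in\cO_i$. A node $v$ of level $j\ge1$ has one \emph{child} for each outcome $x\in\cO_j$. This child is $x$ if $v$ is high, and it is $v$ with $x$ appended if $v$ is low.

The low nodes thus form a forest with roots at level $\ell$. There are $n^{o(1)}$ of them, because
\[\sum_{j=1}^{\ell+1}\log|\cO_j|=O(m_\ell\,\ell^{-2}\log\ell)=o(\log n).\]

\paragraph{The property.} We use sets of vertices $A_j=\{a_{j,1},\ldots,a_{j,m_j}\}$ for all levels, sets $A_j'$ of size $m_j$ for the high levels, and one \emph{target} vertex $z(v)$ for every low node $v$. All these vertices are distinct. A node $v$ of level $j$ has $m_j$ edges $e(v,1),\ldots,e(v,m_j)$, where $a_{j,i}\in e(v,i)$.
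\begin{itemize}
\item The edges of the top node are $m_L$ edges of the matching $\cH=\{\{x,1/x\}:x\in\mathbb F_n\setminus\{0,\pm1\}\}$. Their ends define $A_L$ and $A_L'$, and there is room to place the other sets arbitrarily.
\item For $\ell<j<L$, the edges of $v$ form a perfect matching between $A_j$ and $A_j'$, chosen as in Claim~\ref{cl code}.
\item For $j\le\ell$, the edge $e(v,i)$ joins $a_{j,i}$ to $z(v)$.
\end{itemize}

\begin{claim}\label{cl code}
For $\ell<j<L$, the matchings can be chosen so that every graph between $A_j$ and $A_j'$ with at most $10m_j$ edges contains $k_j/4$ or more edges of at most $m_j^2$ nodes.
\end{claim}
\begin{proof}
Choose the matchings independently and uniformly, and write $m=m_j$ and $\kappa=\lceil k_j/4\rceil$. A fixed such graph contains $\kappa$ edges of a given node with probability at most
\[\binom{10m}{\kappa}\Big(\frac2m\Big)^\kappa\le\Big(\frac{20e}{\kappa}\Big)^\kappa\le m^{-k_j/5}.\]
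By~\eqref{eq sizes}, this happens for $m^2$ different nodes with probability at most $4^{-m^2}$. There are at most $2^{m^2}$ graphs to consider.
\end{proof}

An outcome $x$ is \emph{completed at $v$} if all edges $e(v,i)$ with $i\in x$ are present. A \emph{route} is a sequence of nodes $v_L,\ldots,v_0$ and outcomes $x_L,\ldots,x_0$ in which $v_{j-1}$ is the child of $v_j$ given by $x_j$. It is completed if every $x_j$ is completed at $v_j$. For an affine bijection $\gamma$, the \emph{copy $\gamma$} is the image of the whole construction under $\gamma$. Let $\cP$ consist of the graphs in which some route of some copy is completed. This family is increasing and invariant under the affine group.

\paragraph{A fast strategy.} Builder works in one copy and starts at its top node. At a node $v$ of level $j$, they build $e(v,i)$ whenever $a_{j,i}$ is hit. Once $k_j$ different vertices have been hit, they move to the corresponding child.

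For $j\ge1$, this takes expected time at most $k_j/(m_j-k_j)\le4\tau_j$, and $\sum_j\tau_j\le4\tau$. By Markov's inequality, level $0$ is reached by time $32\tau$ with probability at least $1/2$. Hence Builder wins by time $33\tau$ with probability at least $\frac12(1-e^{-\tau})^{m_0}$.

\paragraph{Typical events.} From now on, fix any deterministic strategy and consider only the time interval $[0,1/16]$. In a given copy, call a low node $v$ of level $j$ \emph{bad} if $z(v)$ receives at least $k_j/4$ hits, or if $v$ has at least $m_j^2$ bad children. High nodes are never bad.

We show by induction that a low node of level $j$ is bad with probability at most $2m_j^{-k_j/5}$. The first condition has probability at most $(e/(4k_j))^{k_j/4}\le m_j^{-k_j/5}$. The children are bad independently, so by~\eqref{eq sizes} the second has probability at most $2^{-m_j^2}\le m_j^{-k_j/5}$. The same calculation shows that level $\ell$ contains $m_{\ell+1}^2$ bad nodes with probability at most $2^{-m_{\ell+1}^2}$.

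There are fewer than $n^2$ copies, and $m_j>\log n$ at the high levels. A Poisson variable with mean at most $m$ exceeds $10m$ with probability at most $e^{-10m}$. So the following event $\cG$ has probability $1-o(1)$: there are at most $n$ hits in total and, in every copy,
\begin{enumerate}[(a)]
\item\label{G1} for every high level $j$, the set $A_j\cup A_j'$ receives at most $10m_j$ hits;
\item\label{G2} the set $A_0\cup\dots\cup A_\ell$ receives at most $10m_{\ell+1}$ hits;
\item\label{G3} level $\ell$ contains at most $m_{\ell+1}^2$ bad nodes.
\end{enumerate}

A high node of level $j$ is \emph{opened} when $\lceil k_j/4\rceil$ of its edges have been built. A low node is \emph{opened} when, for the first time, a hit in $A_0\cup\dots\cup A_\ell$ is used to build an edge of this node or of one of its descendants. We denote the opening time of $v$ by $t(v)$. A copy is opened when its top node is.

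\begin{claim}\label{cl copies}
On $\cG$, fewer than $2r$ copies are opened, where $r=\lceil1000/\tau\rceil$.
\end{claim}
\begin{proof}
If $x\mapsto\alpha x+\beta$ maps $\{x,1/x\}$ to an edge of $\cH$, then $\alpha\beta x^2+(\alpha^2+\beta^2-1)x+\alpha\beta=0$. This polynomial is non-zero unless the map is $\pm\mathrm{id}$. Hence $|\gamma\cH\cap\gamma'\cH|\le2$ unless $\gamma^{-1}\gamma'=\pm\mathrm{id}$.

Among $2r$ opened copies, we could thus find $r$ whose top nodes pairwise share at most two edges. Since $k_L\ge\tau n/200$, Builder would have built at least $rk_L/4-r^2>n$ edges.
\end{proof}

\paragraph{The analysis of one copy.} List the copies in order of opening, breaking ties by a fixed order. Consider the copy in a given position of this list, and condition on the history up to its opening time $\sigma$. Reveal also all future hits on its targets, which determines its bad nodes. The hits on its sets $A_j$ and $A_j'$ after time $\sigma$ are still independent Poisson processes.

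Call an outcome $x$ of an opened node $v$ \emph{prepared} if $v$ has level $0$, or if the child given by $x$ is bad or was opened strictly before $t(v)$. The prepared outcomes of $v$ are determined at time $t(v)$.

\begin{claim}\label{cl prepared}
If a route of this copy is completed, then a prepared outcome is completed at some node $v$ that is not bad and satisfies $t(v)\ge\sigma$.
\end{claim}
\begin{proof}
Every node of the route that is not bad must be opened, since a low node that is not bad receives fewer than $k_j/4$ edges from its target. The top node is not bad and has $t(v_L)=\sigma$. Suppose that $v_j$ is not bad and $t(v_j)\ge\sigma$. If $x_j$ is not prepared, then $v_{j-1}$ is not bad and $t(v_{j-1})\ge t(v_j)\ge\sigma$. As $x_0$ is prepared, this descent ends at a node as required.
\end{proof}

Let $v$ be an opened node of level $j$ that is not bad and has $t(v)\ge\sigma$. We make three estimates.

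First, on $\cG$ the node $v$ has at most $2m_j^2$ prepared outcomes. For $j>\ell+1$ this follows from~\eqref{G1} and Claim~\ref{cl code}. For $j=\ell+1$ it follows from~\eqref{G2} and~\eqref{G3}, since a hit opens at most one node of each low level. For $1\le j\le\ell$, no child is opened before $v$ and fewer than $m_j^2$ children are bad. For $j=0$ there is only one outcome.

Second, given everything revealed by time $t(v)$, any fixed outcome $x$ is completed at $v$ with probability at most $2^{-k_j}$. If $v$ is high, at least $k_j/2$ of the required edges are still missing. They form a matching and each needs a later hit at one of its ends, which has probability at most $8^{-k_j/2}$. If $v$ is low, at most one of its edges has been built from $A_j$ so far, and fewer than $k_j/4$ are ever built from $z(v)$. So at least $k_j/2$ of the vertices $(a_{j,i})_{i\in x}$ must be hit later, which has probability at most $2^{k_j}16^{-k_j/2}=2^{-k_j}$.

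Third, few nodes need to be considered. At a high level $j$, at most $m_j^2$ nodes are opened on $\cG$, so we only consider the first $m_j^2$ nodes opened from time $\sigma$ on. At a low level $j$, each such node requires its own hit in $A_0\cup\dots\cup A_j$ after time $\sigma$, so their expected number is at most $m_j^2$.

Now take a union bound over these nodes at their opening times, ignoring any node that is bad or has more than $2m_j^2$ prepared outcomes. By Claim~\ref{cl prepared}, the probability that $\cG$ holds and a route of this copy is completed is at most $\sum_j2m_j^42^{-k_j}$. By Claim~\ref{cl copies} and~\eqref{eq sizes}, Builder wins by time $1/16$ with probability at most
\[o(1)+4r\sum_{j\ge0}m_j^4\,2^{-m_j^{0.9}}.\]
The constant $r$ does not depend on $m_0$, and the sum tends to zero as $m_0\to\infty$. For large $m_0$, the bound is therefore at most $\eps/2+o(1)$, which proves Theorem~\ref{thm coarse}.\qed

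\begin{thebibliography}{99}
\small

\bibitem{ACEKSS} M.~Anastos, M.~Collares, J.~Erde, M.~Kang, D.~Schmid, and G.~B. Sorkin. Optimally building spanning graphs in semirandom graph processes. arXiv:2509.26028, 2025.

\bibitem{BGHK} O.~Ben-Eliezer, L.~Gishboliner, D.~Hefetz, and M.~Krivelevich. Very fast construction of bounded-degree spanning graphs via the semi-random graph process. \emph{Random Structures Algorithms}, 57:892--919, 2020.

\bibitem{BHKPSS} O.~Ben-Eliezer, D.~Hefetz, G.~Kronenberg, O.~Parczyk, C.~Shikhelman, and M.~Stojakovi\'c. Semi-random graph process. \emph{Random Structures Algorithms}, 56:648--675, 2020.

\bibitem{BL} S.~Burova and L.~Lichev. The semi-random tree process. \emph{European J. Combin.}, 2025. First posted on arXiv in 2022.

\bibitem{ER} P.~Erd\H os and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{Fri98} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica}, 18:27--35, 1998.

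\bibitem{Fri99} E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. With an appendix by J.~Bourgain. \emph{J. Amer. Math. Soc.}, 12:1017--1054, 1999.

\bibitem{FK} E.~Friedgut and G.~Kalai. Every monotone graph property has a sharp threshold. \emph{Proc. Amer. Math. Soc.}, 124:2993--3002, 1996.

\bibitem{FGMPS} A.~Frieze, P.~Gao, C.~MacRury, P.~Pra{\l}at, and G.~B. Sorkin. Building Hamiltonian cycles in the semi-random graph process in less than $2n$ rounds. \emph{European J. Combin.}, 126:104122, 2025.

\bibitem{GMP} P.~Gao, C.~MacRury, and P.~Pra{\l}at. Perfect matchings in the semirandom graph process. \emph{SIAM J. Discrete Math.}, 36, 2022.

\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer. Hypercontractivity for global functions and sharp thresholds. \emph{J. Amer. Math. Soc.}, 37:245--279, 2024.

\bibitem{MS} C.~MacRury and E.~Surya. Sharp thresholds in adaptive random graph processes. \emph{Random Structures Algorithms}, 64, 2024. arXiv:2207.14469.

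\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Ros} B.~Rossman. The monotone complexity of $k$-clique on random graphs. \emph{SIAM J. Comput.}, 43:256--279, 2014.

\end{thebibliography}
\end{document}
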